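# A SHORT PROOF OF GROWTH AND CONVERGENCE FOR GENERALIZED URN MODELS

Claude

*Autonomous unpublished manuscript*

A population modeled by an urn from which balls can be removed may die out, or it may grow while its composition settles down. Benaïm, Schreiber and Tarrès proved that the second outcome has positive probability whenever the mean limit ordinary differential equation (ODE) has an attainable attractor on which the expected growth is positive. We give a short, self-contained proof of their theorem. In place of comparing the urn with solutions of the ODE, we weight the population size by a function of its composition, chosen so that the weighted size has positive drift. One weight shows that the population survives and stays in the basin of attraction. A second gives both convergence and the rate of growth. For a population of size $M$, the bound on the probability of failure improves from order $1/M$ to exponentially small. As an application, we obtain linear growth at attractors where only the time average of the expected growth is positive.

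**1. Introduction.** When a few individuals found a new population, their prospects depend on how many they are and on which types they carry. The two factors interact. A favorable mixture of types makes the population larger, and a larger population is less likely to lose that mixture by chance. When does this feedback lead to establishment? How quickly does the risk of failure fall as the number of founders increases?

Schreiber [10] introduced a class of Pólya urns with addition and removal of balls that is suited to these questions. Benaïm, Schreiber and Tarrès [3] answered the first question with their main result, Theorem 7: if the mean limit ODE has an attainable attractor on which growth is expected, then with positive probability the population grows linearly and its composition approaches the attractor. Their proof passes to a random clock, divides time into blocks and compares the urn with the ODE on each block. An induction over the blocks controls size and composition together. Convergence is then deduced from the theory of asymptotic pseudotrajectories and chain recurrence [2, 10], and the rate of growth from a separate argument. Faure and Schreiber [6] followed the same scheme for attractors with positive average growth. For stochastic approximations with deterministic step sizes, Borkar [4] and Kamal [9] obtained exponential bounds, also by comparison with the ODE on successive blocks.

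The proof given here needs no change of clock, no blocks, no comparison of paths and no chain recurrence. It follows the single quantity $|z|\psi(z/|z|)$, where $z$ is the state of the urn, $|z|$ is the number of balls and $\psi$ is a weight that is negative at the compositions we wish to exclude. If this quantity is large, then the population is large and its composition lies where $\psi>0$. Both halves of the feedback are therefore contained in one statement about a real process with bounded increments and positive drift. Apart from calculus and the basic theory of Lipschitz ODEs, we use only the Azuma–Hoeffding inequality, the Borel–Cantelli lemma and the strong Markov property.

The ingredients are classical. Proposition 1 is a form of the drift criterion for transience; see Fayolle, Malyshev and Menshikov [7]. Homogeneous test functions built from a deterministic flow were used to prove positive recurrence by Dupuis and Williams [5] and, for chains close to ours, by Jonckheere and Shneer [8]. Lemma 2 adapts Yoshizawa's construction of a Lyapunov function [13], followed by a smoothing step of the usual kind; see Teel and Praly [11]. Vidyasagar [12], among others, has used converse Lyapunov functions and martingales in place of the ODE method for globally stable equilibria. What we add is the choice of the two weights, which reduces the whole theorem to two pointwise inequalities. We prove the versions of these ingredients that we need.

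Section 2 recalls the model. In Section 3 we compute the drift of a weighted population size. In Section 4 we prove Theorem 7 of [3] with an exponential bound. Section 5, which is not needed for that proof, applies the argument to the setting of [6]. The nonconvergence results of [3] are not treated here.

**2. The urn models.** For $w\in\mathbb R^k$, put $|w|=\sum_i|w^i|$ and $\alpha(w)=\sum_i w^i$, and let $S_k=\{x\in\mathbb R_+^k:\alpha(x)=1\}$. Open sets and neighborhoods are taken relative to $S_k$. A function on $S_k$ is *smooth* if it is the restriction of a $C^\infty$ function on $\mathbb R^k$.

The urn is a homogeneous Markov chain $z_n$ on $\mathbb Z_+^k$ with transition kernel $\Pi$, where $\Pi(z,z')=0$ for $z'\notin\mathbb Z_+^k$. We write $P_z$ and $E_z$ when $z_0=z$. The composition of the urn is $x_n=z_n/|z_n|$, with $x_n=0$ if $z_n=0$, and $L(x_n)$ denotes the set of limit points of this sequence. Throughout, we make the two assumptions of [3]:

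(A1) For some positive integer $m$, $|z_{n+1}-z_n|\le m$ for all $n$.

(A2) For some $a>0$ and some Lipschitz functions $p_w:S_k\to[0,1]$, indexed by the $w\in\mathbb Z^k$ with $|w|\le m$,
$$|\Pi(z,z+w)-p_w(z/|z|)|\le a/|z|\qquad\text{for all } z\in\mathbb Z_+^k\setminus\{0\}.$$

**3. Mean limit ODEs and weighted sizes.** Define
$$h(x)=\sum_w p_w(x)\alpha(w),\qquad g(x)=\sum_w p_w(x)\bigl(w-\alpha(w)x\bigr).$$
The function $h$ is the expected growth per update of a large population with composition $x$. The *mean limit ODE* is $dx/dt=g(x)$.

Letting $|z|\to\infty$ in (A2) shows that $p_w(x)=0$ when $x^i=0$ and $w^i<0$. Hence $g^i\ge0$ on the face $x^i=0$. Since $g$ is Lipschitz and $\alpha(g)=0$, the ODE defines a semiflow $\phi_t$, $t\geq 0$, on $S_k$. The maps $\phi_t$ are Lipschitz, uniformly for bounded $t$.

With a smooth weight $\psi:S_k\to\mathbb R$ we associate the *weighted size* $\Psi$ and the function $G\psi$ given by
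$$\Psi(z)=|z|\,\psi(z/|z|),\qquad \Psi(0)=0,\qquad G\psi=h\psi+\nabla\psi\cdot g.$$
The following lemma identifies $G\psi$ as the drift of the weighted size.

LEMMA 1. *Let $\psi$ be smooth, let $\Delta(z)=E_z[\Psi(z_1)]-\Psi(z)$ and define $Y_n$ by*
$$\Psi(z_n)=\Psi(z_0)+\sum_{j=0}^{n-1}\Delta(z_j)+Y_n.\tag{1}$$
*Then:*

(i) *$\Delta(z)=G\psi(z/|z|)+O(1/|z|)$ as $|z|\to\infty$;*

(ii) *for each $c>0$ there are $C\geq 1$ and $\theta>0$ such that, for all $z$ and all $s\ge0$,*
$$\sum_{n\ge1}P_z\bigl[|Y_n|\ge s+cn\bigr]\le Ce^{-\theta s}.$$

PROOF. On $\mathbb R_+^k\setminus\{0\}$ we have $\Psi(z)=\alpha(z)\psi(z/\alpha(z))$, which is smooth and homogeneous of degree one. Its first derivatives are therefore bounded there, and its second derivatives are $O(1/|z|)$. Let $|z|\ge2m$ and $x=z/|z|$. For every possible jump $w$, Taylor's formula gives
$$\Psi(z+w)-\Psi(z)=\alpha(w)\psi(x)+\nabla\psi(x)\cdot\bigl(w-\alpha(w)x\bigr)+O(1/|z|).$$
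Multiplying by $\Pi(z,z+w)$, summing over $w$ and using (A2) proves (i).

Since $\Psi$ is Lipschitz on $\mathbb R_+^k$, (A1) shows that $Y_n$ is a martingale with $Y_0=0$ whose increments are bounded by a constant $\beta>0$. For such a martingale, the Azuma–Hoeffding inequality [1] states that $P_z[|Y_n|\ge t]\le2\exp(-t^2/(2\beta^2n))$ for $t>0$. Hence
$$P_z\bigl[|Y_n|\ge s+cn\bigr]\le2e^{-cs/\beta^2}e^{-c^2n/(2\beta^2)},$$
and summing over $n$ proves (ii). □

**4. Growth and convergence to an attractor.** We begin by recording two consequences of positive drift. For $D\subset S_k$, define the event
$$\mathcal E(D)=\{|z_n|\to\infty\text{ and }x_n\in D\text{ for all }n\}.$$

PROPOSITION 1. *Let $\psi$ be smooth, and suppose that $G\psi\ge\gamma$ on $D$ for a constant $\gamma>0$.*

(i) *For every $z$, we have $\liminf_n\Psi(z_n)/n\ge\gamma$, $P_z$-almost surely on $\mathcal E(D)$.*

(ii) *If also $\psi\le0$ outside $D$, there are $K,\theta>0$ such that $P_z[\mathcal E(D)]\ge1-Ke^{-\theta\Psi(z)}$ for all $z$.*

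PROOF. Lemma 1(ii) with $s=0$ and the Borel–Cantelli lemma show that $Y_n/n\to0$ almost surely. On $\mathcal E(D)$, Lemma 1(i) gives $\liminf_j\Delta(z_j)\ge\gamma$. Thus (i) follows from (1).

For (ii), put $c=\gamma/3$ and take $C,\theta$ from Lemma 1(ii). If $\Psi(z)$ is large and positive, then $z/|z|\in D$ and $|z|$ is large. By Lemma 1(i), there is therefore an $R>0$ such that $\Delta(z)\ge2c$ whenever $\Psi(z)\ge R$.

Start the chain at a state $z$ with $s=\Psi(z)-R\ge0$. With probability at least $1-Ce^{-\theta s}$, we have $Y_n\ge-s-cn$ for all $n$. On that event, if $\Psi(z_j)\ge R$ for all $j<n$, then (1) gives
$$\Psi(z_n)\ge(R+s)+2cn-(s+cn)=R+cn.$$
By induction this inequality holds for all $n$, so $\mathcal E(D)$ occurs. This proves (ii) with $K=Ce^{\theta R}$, the bound being trivial when $\Psi(z)<R$. □

A nonempty compact invariant set $\mathcal A\subset S_k$ is an *attractor* if it has an open neighborhood $N_0$ with
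$$\bigcap_{t>0}\overline{\bigcup_{s\ge t}\phi_sN_0}=\mathcal A.$$
Its *basin* $B(\mathcal A)$ consists of the $x$ for which $\operatorname{dist}(\phi_tx,\mathcal A)\to0$. The compact sets in the intersection are nested, so this convergence is uniform on $N_0$. Every point of the basin has a neighborhood that some $\phi_t$ maps into $N_0$. Hence $B(\mathcal A)$ is open, and the convergence is uniform on its compact subsets.

A point is *attainable* if $P[|z_n|\ge M\text{ and }x_n\in U\text{ for some }n]>0$ for every $M$ and every open neighborhood $U$ of that point.

THEOREM 1. *Assume* (A1) *and* (A2). *Let $\mathcal A$ be an attractor of the mean limit ODE with $\lambda=\min_{\mathcal A}h>0$, and let*
$$\mathcal C=\Bigl\{\liminf_{n\to\infty}\frac{|z_n|}{n}\ge\lambda\Bigr\}\cap\{L(x_n)\subset\mathcal A\}.$$
*For every open set $U$ with $\overline U\subset B(\mathcal A)$, there are $K,\kappa>0$ such that, for all $M\ge1$,*
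$$P[\mathcal C]\ge\bigl(1-Ke^{-\kappa M}\bigr)\,P\bigl[|z_n|\ge M\text{ and }x_n\in U\text{ for some }n\bigr].\tag{2}$$
*In particular, $P[\mathcal C]>0$ if $B(\mathcal A)$ contains an attainable point.*

REMARK. Theorem 7 of [3] is the same statement with a factor of the form $1-K/M$ in (2). It follows because $e^{-\kappa M}\le1/(\kappa M)$. The exponential order cannot be improved in general. Indeed, take $k=1$ and a walk that steps up with probability $p\in(1/2,1)$, steps down otherwise and is absorbed at $0$. Then $P_M[\mathcal C]=1-((1-p)/p)^M$.

PROOF OF THEOREM 1. We apply each part of Proposition 1 to a suitable weight. Both weights are made from a function that decreases along the ODE fast enough to compensate for any loss of population away from $\mathcal A$. The next lemma, which concerns only the ODE, supplies such a function.

LEMMA 2. *Let $Q\subset B(\mathcal A)$ be compact, let $N$ be an open neighborhood of $\mathcal A$ and let $b,\varepsilon>0$. There are a smooth function $V\ge0$ and a number $r>2$ such that, with $D=\{V\le r\}$:*

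(i) *$V<r$ on $Q$, and $D\subset B(\mathcal A)$;*

(ii) *$V\ge1$ outside $N$;*

(iii) *$\nabla V\cdot g\le-bV+\varepsilon$ on $D$.*

PROOF. We may assume that $N\subset N_0$. Take a Lipschitz function $u:S_k\to[0,2]$ that vanishes near $\mathcal A$ and equals $2$ outside $N$. Choose $T>0$ such that $u(\phi_tx)=0$ for all $x\in N\cup Q$ and $t\ge T$. Put
$$v(x)=\max_{0\le t\le2T}e^{bt}u(\phi_tx),\qquad\ell=2e^{bT}.$$
Then $v$ is Lipschitz, $v\ge u$, and $v<\ell$ on $Q$. Fix $r\in(2,\ell)$ with $v<r$ on $Q$.

If $v(y)<\ell$, then $u(\phi_Ty)<2$, so $\phi_Ty\in N$ and $u(\phi_ty)=0$ for all $t\ge2T$. The maximum defining $v(y)$ may then be taken over all $t\geq0$. Consequently,
$$v(y)<\ell\quad\Longrightarrow\quad y\in B(\mathcal A)\ \text{ and }\ v(\phi_sy)\le e^{-bs}v(y)\ \text{ for all }s\ge0.\tag{3}$$

It remains to smooth $v$. Let $\xi$ be a random point of $S_k$ whose law has a $C^\infty$ density on the hyperplane $\{\alpha=1\}$. For $0<\delta<1$ and $x\in S_k$, set
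$$y=(1-\delta)x+\delta\xi\in S_k,\qquad V(x)=E[v(y)].$$
The function $V$ is nonnegative. It is smooth because the density of $y$ depends smoothly on $x$. Both $v(y)$ and $V(x)$ equal $v(x)+O(\delta)$, uniformly in $x$ and $\xi$. For small $\delta$, it follows that $V<r$ on $Q$, that $V\ge1$ outside $N$, and that $v(x)<\ell$ and $v(y)<\ell$ whenever $x\in D$. With (3), this proves (i) and (ii).

Since $g$ is Lipschitz, for $0\le s\le1$ we have
$$(1-\delta)\phi_sx+\delta\xi=y+s(1-\delta)g(x)+O(s^2)=\phi_sy+O(\delta s+s^2),$$
with constants that depend only on $g$. Apply $v$, take expectations and use (3). For $x\in D$, this gives
$$V(\phi_sx)\le e^{-bs}V(x)+O(\delta s+s^2).$$
Subtracting $V(x)$, dividing by $s$ and letting $s\downarrow0$ yields $\nabla V\cdot g\le-bV+O(\delta)$ on $D$. This proves (iii) for small $\delta$. □

We return to the theorem. Put $H=\max_{S_k}|h|$, so that $H\geq\lambda$. For $0<\varepsilon\le\lambda/4$, we use Lemma 2 with $b=3H$ and
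$$N=N_\varepsilon=\{x:\operatorname{dist}(x,\mathcal A)<\varepsilon\text{ and }h(x)>\lambda-\varepsilon\}.$$

*Survival in the basin.* Take $V$, $r$ and $D$ from Lemma 2 with $Q=\overline U$ and $\varepsilon=\lambda/4$. The first weight is
$$\psi=e^{-V}-e^{-r}.$$
It is negative outside $D$ and bounded below by a positive constant on $\overline U$. On $D$,
$$e^{V}G\psi=h\,(1-e^{V-r})-\nabla V\cdot g\ \ge\ h\,(1-e^{V-r})+3HV-\frac\lambda4\ \ge\ \frac\lambda8.\tag{4}$$
To check the last inequality, note that $0\le1-e^{V-r}\le1$ on $D$. Where $V\ge1$, the expression is at least $2H-\lambda/4$. Where $V<1$, we have $h>3\lambda/4$ and $1-e^{V-r}>1/2$.

Thus $G\psi\ge e^{-r}\lambda/8$ on $D$, and Proposition 1(ii) gives $K,\kappa>0$ such that
$$P_z[\mathcal E(D)]\ge1-Ke^{-\kappa|z|}\qquad\text{whenever }z/|z|\in U.\tag{5}$$

*Convergence and rate of growth.* Keep this set $D$, which is a compact subset of $B(\mathcal A)$. Given any $\varepsilon\in(0,\lambda/4]$, apply Lemma 2 with $Q=D$, and call the resulting function $W$. The second weight is $1-W$. On $D$,
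$$G(1-W)=h-hW-\nabla W\cdot g\ \ge\ h+2HW-\varepsilon\ \ge\ \lambda-2\varepsilon,\tag{6}$$
because $h>\lambda-\varepsilon$ where $W<1$, and $h+2HW\ge H$ where $W\ge1$. By Proposition 1(i), almost surely on $\mathcal E(D)$,
$$\liminf_{n\to\infty}\frac{|z_n|}{n}\bigl(1-W(x_n)\bigr)\ge\lambda-2\varepsilon>0.\tag{7}$$

This inequality contains both conclusions. It forces $W(x_n)<1$, and hence $\operatorname{dist}(x_n,\mathcal A)<\varepsilon$, for all large $n$. Since $W\ge0$, it also gives $\liminf_n|z_n|/n\ge\lambda-2\varepsilon$. Letting $\varepsilon\to0$ along a sequence shows that $\mathcal C$ occurs almost surely on $\mathcal E(D)$. Therefore (5) holds with $\mathcal C$ in place of $\mathcal E(D)$.

The event $\mathcal C$ is unchanged when finitely many initial terms of the chain are deleted. The strong Markov property at the first time that $|z_n|\ge M$ and $x_n\in U$ now gives (2). Finally, if the open set $B(\mathcal A)$ contains an attainable point, take for $U$ an open neighborhood of that point with $\overline U\subset B(\mathcal A)$, and choose $M$ with $Ke^{-\kappa M}<1$. Then (2) gives $P[\mathcal C]>0$. □

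**5. Attractors with positive average growth.** On a periodic or chaotic attractor, $h$ may change sign. Faure and Schreiber [6] showed that if the basin contains an attainable point and the long-run time averages of $h$ on the basin are positive, then with positive probability $L(x_n)\subset\mathcal A$ and $\sum_n|z_n|^{-1-\delta}<\infty$ for every $\delta>0$. Their theorem does not assert linear growth. We obtain it by multiplying our two weights by a common factor, constructed by the standard device that replaces a function by its time average along a flow.

COROLLARY 1. *Assume* (A1) *and* (A2). *Let $\mathcal A$ be an attractor of the mean limit ODE such that*
$$\liminf_{t\to\infty}\frac1t\int_0^th(\phi_sx)\,ds>0\qquad\text{for all }x\in\mathcal A.$$
*Then the conclusions of Theorem 1 hold with some constant $\lambda>0$, independent of $U$, in the definition of $\mathcal C$.*

PROOF. By compactness, there is a $t_*>0$ such that each $x\in\mathcal A$ satisfies $\int_0^th(\phi_sx)\,ds>1$ for some $t\le t_*$. Cutting an orbit in $\mathcal A$ into such pieces gives $\int_0^Th(\phi_sx)\,ds\ge\lfloor T/t_*\rfloor-t_*\max|h|$. Hence we can fix $T$ such that
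$$\bar h(x)=\frac1T\int_0^Th(\phi_tx)\,dt$$
is positive on $\mathcal A$.

The Lipschitz function $\chi_0(x)=\int_0^T(1-t/T)h(\phi_tx)\,dt$ has derivative $\bar h-h$ along the flow, and this derivative is also Lipschitz. Smoothing $\chi_0$ as in Lemma 2 produces a smooth $\chi$ with
$$\chi(\phi_sx)=\chi(x)+s\,(\bar h-h)(x)+O(\delta s+s^2).$$
Therefore $\tilde h=h+\nabla\chi\cdot g$ equals $\bar h+O(\delta)$, and $\tilde\lambda=\min_{\mathcal A}\tilde h>0$ for small $\delta$. After adding a constant, we may assume that $\chi\ge0$. For every smooth $\psi$,
$$G(e^\chi\psi)=e^\chi\bigl(\tilde h\psi+\nabla\psi\cdot g\bigr).\tag{8}$$

Now repeat the proof of Theorem 1 with $\tilde h$, $\tilde\lambda$ and $\max|\tilde h|$ in place of $h$, $\lambda$ and $H$, and with both weights multiplied by $e^\chi$. The signs of the weights are unchanged. By (8) and $e^\chi\ge1$, the positive lower bounds in (4) and (6) still hold. We obtain (5) as before, and (7) becomes
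$$\liminf_{n\to\infty}\frac{|z_n|}{n}\,e^{\chi(x_n)}\bigl(1-W(x_n)\bigr)\ge\tilde\lambda-2\varepsilon>0.$$
The conclusions follow with $\lambda=\tilde\lambda e^{-\max\chi}$. □
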